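\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\te}{\tilde e}
\newcommand{\res}{\operatorname{res}}
\newcommand{\RP}{\mathscr{RP}}

\begin{document}

\title[Composition factors of 2-parts spin representations]{A short proof of Morotti's theorem on\\ 2-parts spin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morotti determined which irreducible modules occur in the reductions modulo an odd prime of the spin representations of symmetric groups indexed by partitions with at most 2 parts, together with their leading multiplicities. We reprove this result by a dimension count in the Grothendieck group.
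\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$ the irreducible spin supermodules $S(\la)$ of a double cover $\widetilde{\sf S}_n$ of the symmetric group are indexed by the set $\RP_0(n)$ of strict partitions of $n$. In odd characteristic $p=2\ell+1$ they were classified by Brundan and Kleshchev \cite{BK1,BK2}, whose two constructions give the same labels by \cite{KS}. A partition $\nu$ is \emph{$p$-strict} if its repeated parts are multiples of $p$, and it is \emph{restricted} if moreover $\nu_r-\nu_{r+1}\leq p-\de_{p\mid\nu_r}$ for all $r$. The irreducible spin supermodules $D(\nu)$ are indexed by the set $\RP_p(n)$ of restricted $p$-strict partitions of $n$. By composition factors of $S(\la)$ we always mean those of its reduction modulo $p$, as a supermodule.

These composition factors are known for the basic and second basic modules \cite{W} and for blocks of weight $1$ \cite{Mu}, and the regularization theorem \cite{BK3} provides one of them for every $\la$. For \emph{2-parts partitions}, that is $\la=(\la_1,\la_2)$ with $\la_1>\la_2\geq0$, Morotti \cite{M} found all the modules which occur and showed that they give a triangular part of the decomposition matrix. Her proof excludes other factors by examining eighteen families of partitions with the normal node theorem of \cite{KS}. It then obtains triangularity from projective modules, which are built from residue sequences in nine cases.

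In this paper both steps are replaced by one statement, Proposition \ref{span}: the class of any composition factor of $S((n-j,j))$ is a rational linear combination of the classes of $S((n)),\ldots,S((n-j,j))$. These $j+1$ modules therefore have at most $j+1$ different composition factors altogether, and it only remains to name that many. Apart from the classification of irreducible supermodules and of blocks, the proof uses the branching rules of Morris and of Brundan and Kleshchev, and the regularization theorem.

To state the results we need some partitions. If $\tau$ has parts smaller than $p$, we write $(p^*,\tau)$ for $\tau$ preceded by as many parts $p$ as are needed to reach the required size. Let $\be_0:=()$. For $s>0$ let $\be_s$ be the partition of $s$ equal to $(p^*,p-1,1)$ if $p\mid s$, and to $(p^*,c)$ if $s\equiv c\bmod p$ with $0<c<p$. For $p\geq5$ and $0\leq y<x<p$ define $\tau(x,y)$ by Table I.
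\[\begin{array}{|c|c|}
\hline
(x,y)&\tau(x,y)\\
\hline\hline
y>0&(x,y)\\
\hline
(1,0)&(p-2,2,1)\\
\hline
y=0,\ 2\leq x\leq p-2&(p-1,x,1)\\
\hline
(p-1,0)&(p-1,p-2,2)\\
\hline
\end{array}\]
\centerline{\sc Table I}
\smallskip

\noindent
Now let $n>p\geq5$, let $c$ be the remainder of $n$ modulo $p$, and let $1\leq k\leq\ell$. If $c\neq0$ put $\mu_k:=(p^*,\tau(x,y))$, where $x>y$ are the remainders of $\lfloor c/2\rfloor+k$ and $\lceil c/2\rceil-k$ modulo $p$. If $c=0$ put $\mu_1:=(p^*,p-1,p-2,2,1)$ and $\mu_k:=(p^*,p-k,k)$ for $k\geq2$. These are the partitions of $n$ listed in \cite[Table I]{M}.

Let $h(\la)$ be the number of non-zero parts of $\la$, and $h_p(\la)$ the number of those divisible by $p$. For a 2-parts partition $\la$ of $n$ put $a(\la):=1$ if $h_p(\la)=2$, or if $h_p(\la)=1$ and $n-h(\la)$ is odd. Put $a(\la):=0$ otherwise. Finally let
\[m:=\lfloor (n-1)/2\rfloor-\de_{n\equiv p\bmod 2p}.\]
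The following are the three theorems of \cite{M}, the third being the main one.

\begin{theor}\label{T1}
Let $n=p\geq3$. Put $D_j:=D((p-j-1,j+1))$ for $0\leq j<\ell$ and $D_{-1}=D_\ell:=0$. Then $[S((p-j,j))]=[D_j]+[D_{j-1}]$ for $0\leq j\leq\ell$.
\end{theor}

\begin{theor}\label{T2}
Let $n>p=3$ and put $D_j:=D(\be_{n-j}+\be_j)$ for $0\leq j\leq m-1$. For a 2-parts partition $\la$ of $n$, every composition factor of $S(\la)$ is some $D_j$ with $j\leq\min\{\la_2,m-1\}$. If $\la_2\leq m-1$ then $[S(\la):D_{\la_2}]=2^{a(\la)}$.
\end{theor}

\begin{theor}\label{T3}
Let $n>p\geq5$ and put
\[D_j:=\begin{cases}
D(\be_{n-j}+\be_j)&\text{if }0\leq j\leq m-\ell,\\
D(\mu_{m+1-j})&\text{if }m-\ell<j\leq m\text{ and }n+c\text{ is even},\\
D(\mu_{\ell-m+j})&\text{if }m-\ell<j\leq m\text{ and }n+c\text{ is odd}.
\end{cases}\]
For a 2-parts partition $\la$ of $n$, every composition factor of $S(\la)$ is some $D_j$ with $j\leq\min\{\la_2,m\}$. If $\la_2\leq m$ then $[S(\la):D_{\la_2}]=2^{a(\la)}$, except when $2p\mid n$ and $\la=(n/2+1,n/2-1)$, where the multiplicity is $2$.
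\end{theor}

Proposition \ref{span} is proved in Section \ref{sspan}. Theorems \ref{T1} and \ref{T2} are included for completeness and are proved in Sections \ref{s1} and \ref{s2}. The first is essentially due to M\"uller \cite{Mu}, and for the second we use the dominance argument of \cite{M}. Theorem \ref{T3} is proved in Section \ref{s3}.

Several of the techniques are borrowed. Removing as many nodes of one residue as possible is a standard method going back to James \cite{J}; see \cite{FM} for its use with spin modules. Comparing blocks by restriction is in the spirit of Scopes \cite{S} and Kessar \cite{Ke}. Excluding a factor by means of a normal node, as in Lemma \ref{basic}, and restricting $D(\mu_1)$ to $\widetilde{\sf S}_{n-1}$ when $p\mid n$, are both ideas from \cite{M}.

\section{Basic lemmas}

Congruences are modulo $p$ unless stated otherwise. A node in column $s$ has residue $\res(s)$, the number $i\in\{0,\ldots,\ell\}$ with $s\equiv i+1$ or $s\equiv-i$; it is then called an $i$-node. Thus $\res(s)=\res(t)$ exactly when $s\equiv t$ or $s+t\equiv1$. In particular adjacent columns can only share the residue $0$.

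The \emph{content} of a partition is $(c_0,\ldots,c_\ell)$, where $c_i$ is its number of $i$-nodes. For $1\leq s\leq\ell$ let $\omega_s$ be the number of parts congruent to $s$ minus the number of parts congruent to $-s$. Counting row by row gives $\omega_s=c_{s-1}-c_s$ for $s<\ell$ and $\omega_\ell=c_{\ell-1}-2c_\ell$. So for partitions of a given size, the content and the numbers $\omega_s$ determine each other. The \emph{type} of a 2-parts partition is the pair $(x,y)$, $x\geq y$, of remainders of its two parts modulo $p$. We obtain:
\begin{itemize}
\item if $p\nmid n$, two 2-parts partitions of $n$ have the same content if and only if they have the same type;
\item if $p\mid n$, all 2-parts partitions of $n$ and all $\mu_k$ have the same content.
\end{itemize}

We recall normal nodes from \cite[\S9-a]{BK1} or \cite[\S22.1]{K}. An $i$-node of a $p$-strict partition is \emph{removable} if deleting it, possibly together with an $i$-node next to it in its row, leaves a $p$-strict partition. \emph{Addable} nodes are defined in the same way. The \emph{$i$-signature} lists the addable ($+$) and removable ($-$) $i$-nodes from bottom left to top right. After adjacent pairs $+-$ have been cancelled repeatedly, the remaining removable nodes are called \emph{normal}. Their number is $\eps_i(\nu)$, and $\te_i\nu$ is obtained by deleting the rightmost one. Where it is defined, $\te_i$ is an injective map $\RP_p(n)\to\RP_p(n-1)$ which lowers $\eps_i$ by $1$.

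The number of removable $i$-nodes minus the number of addable $i$-nodes equals
\begin{equation}\label{wt}
2\omega_1-1\quad(i=0),\qquad\omega_{i+1}-\omega_i\quad(0<i<\ell),\qquad-\omega_\ell\quad(i=\ell).
\end{equation}
This is the usual weight formula for the crystal of $p$-strict partitions. The number \eqref{wt} depends only on the content, and it is a lower bound for $\eps_i$.

Let $\gamma(\nu)$ be the number of nodes of $\nu$ of non-zero residue. In the Grothendieck group of spin supermodules in characteristic $p$, with rational coefficients, put
\[\chi_\la:=2^{-\lceil(n-h(\la))/2\rceil}[S(\la)],\qquad\ph_\nu:=2^{-\lceil\gamma(\nu)/2\rceil}[D(\nu)],\qquad\chi_\la=\sum_\nu d_{\la,\nu}\ph_\nu,\]
for $\la\in\RP_0(n)$ and $\nu\in\RP_p(n)$. By the classification of blocks, $d_{\la,\nu}=0$ unless $\la$ and $\nu$ have the same content \cite[\S22.3]{K}. Restriction to $\widetilde{\sf S}_{n-1}$ gives a linear map $e=e_0+\cdots+e_\ell$, where $e_i$ lowers $c_i$ by $1$.

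\begin{lemma}[Morris, Brundan--Kleshchev]\label{branch}
Let $\la\in\RP_0(n)$ and $\nu\in\RP_p(n)$.
\begin{enumerate}
\item[(i)] $e_i\chi_\la$ is the sum of the $\chi_\ka$ over all strict partitions $\ka$ obtained by deleting an $i$-node from $\la$.
\item[(ii)] $e_i^r\ph_\nu$ equals $r!\,\ph_{\te_i^r\nu}$ if $r=\eps_i(\nu)$, and $0$ if $r>\eps_i(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Morris' rule \cite{Mo}, $S(\ka)$ occurs in the restriction of $S(\la)$ twice if $n-h(\la)$ is odd and $h(\ka)=h(\la)$, and once otherwise. By \cite[Theorem 9.13]{BK1} (also \cite[Theorem 22.3.4]{K}), $e_i[D(\nu)]=0$ if $\eps_i(\nu)=0$. Otherwise it contains $D(\te_i\nu)$ with multiplicity $\eps_i(\nu)$, doubled if $i\neq0$ and $\gamma(\nu)$ is odd, and all its other factors have $\eps_i<\eps_i(\nu)-1$. The scalars in $\chi_\la$ and $\ph_\nu$ cancel both doublings.
\end{proof}

Let $V_n^j$ be the span of the $\chi_{(n-k,k)}$ with $0\leq k\leq j$ and $k<n/2$. For $n\geq2$, omitting terms which are not indexed by strict partitions, we have
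\begin{equation}\label{res}
e\chi_{(n-j,j)}=\chi_{(n-1-j,j)}+\chi_{(n-j,j-1)},\qquad\text{and hence}\qquad eV_n^j=V_{n-1}^j.
\end{equation}
By the \emph{last node} of a partition we mean the node at the end of its last row.

\begin{lemma}\label{last}
The last node of any non-empty $\nu\in\RP_p(n)$ is normal. It is the only normal node if $\nu=(p^*,p-k,k)$ with $1\leq k\leq\ell$, or if $p\geq5$ and $\nu=(p^*,p-1,p-2,2,1)$. In these cases $e\ph_\nu=\ph_{\nu'}$, where $\nu'$ is $\nu$ without its last node.
\end{lemma}

\begin{proof}
The last part $s$ of $\nu$ is smaller than $p$. The only addable node which can precede the last node lies in column $1$. It is addable only if $s>1$, and then $\res(s)\neq0$. So the last node is normal.

In the two special shapes (take $k=2$ for the second) there are at most two other removable nodes. One ends the row of length $p-k$, and it is cancelled by the addable node in column $k+1$ of the next row. The other ends the lowest row of length $p$. It is removable only in the first shape with $k\geq2$, and is then cancelled by the addable node in column $1$. Now apply Lemma \ref{branch}(ii).
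\end{proof}

\begin{lemma}\label{ker}
\begin{enumerate}
\item[(i)] The kernel of $e_i^r$ is spanned by the $\ph_\nu$ with $\eps_i(\nu)<r$.
\item[(ii)] For $n>0$, the map $e$ is injective on the span of the $\ph_\nu$ of any given content.
\item[(iii)] Suppose that $e_i^r\chi_\la=t\chi_{\la'}$ with $t>0$ and that $e_i^{r+1}\chi_\la=0$. Then
\[r!\,d_{\la,\nu}=t\,d_{\la',\te_i^r\nu}\qquad\text{whenever }\eps_i(\nu)=r.\]
Every composition factor of $S(\la')$ is $D(\te_i^r\nu)$ for a composition factor $D(\nu)$ of $S(\la)$ with $\eps_i(\nu)=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\sum b_\nu\ph_\nu\neq0$ and let $s$ be the largest $\eps_i(\nu)$ with $b_\nu\neq0$. Then
\[e_i^{s+1}\xi=0,\qquad e_i^s\xi=s!\sum_{\eps_i(\nu)=s}b_\nu\ph_{\te_i^s\nu},\]
and the partitions $\te_i^s\nu$ are distinct. This gives (i), and (iii) on taking $\xi=\chi_\la$. In (ii) the elements $e_i\xi$ have different contents, so $e\xi=0$ forces all of them to vanish. By (i), the partitions occurring in $\xi$ then have no normal nodes, against Lemma \ref{last}.
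\end{proof}

For a 2-parts partition $\la$ let $q(\la)$ be the sum of $\lfloor(\la_r-1)/p\rfloor$ over its non-zero parts. A row of length $s>0$ has $1+2\lfloor(s-1)/p\rfloor+\de_{p\mid s}$ nodes of residue $0$. So $\gamma(\la)=n-h(\la)-h_p(\la)-2q(\la)$, and therefore
\begin{equation}\label{norm}
[S(\la):D(\nu)]=2^{a(\la)+q(\la)}d_{\la,\nu}.
\end{equation}

The \emph{ladders} are the sets of nodes $(r,s)$ on which $\lfloor(p-1)s/p\rfloor+(p-1)r$ is constant. The \emph{regularization} $\la^R$ is obtained by moving the nodes of $\la$ to the leftmost positions of their ladders. It is restricted, and $\la^R=\la$ if $\la$ is restricted. Call a 2-parts partition \emph{wide} if $\la_1-\la_2\geq p+\de_{p\mid\la_1}$. For $n>p$, the partition $(n-j,j)$ is wide exactly when $j\leq m-\ell$.

\begin{lemma}[Brundan--Kleshchev]\label{reg}
Let $\la$ be a 2-parts partition. Then $d_{\la,\la^R}=2^{-q(\la)}$, and $d_{\la,\nu}=0$ unless $\nu\unlhd\la^R$. The partition $\la^R$ has at most $2p$ columns and at most $\la_2$ nodes to the right of column $p$. If $\la$ is wide then $\la^R=\be_{\la_1}+\be_{\la_2}$, and exactly $\la_2$ of its nodes lie to the right of column $p$.
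\end{lemma}

\begin{proof}
The regularization theorem (\cite[Theorem 1.2]{BK3} with \cite[Theorem 10.8]{BK2}; see \cite[Section 3]{FM}) says that all factors $D(\nu)$ of $S(\la)$ have $\nu\unlhd\la^R$, and that
\[[S(\la):D(\la^R)]=2^{(h_p(\la)+u-v)/2}.\]
Here $u,v\in\{0,1\}$ are the parities of $n-h(\la)$ and $\gamma(\la)$. This exponent is $a(\la)$, so \eqref{norm} gives the first statement.

Each ladder has as many positions in the first $p$ columns as in the first row, and as many in the first $2p$ columns as in the first two rows. This gives the second statement. Row $1$ alone regularizes to $\be_{\la_1}$. If $\la$ is wide, row $1$ contains all of its positions on each ladder which meets row $2$ of $\la$. So row $2$ contributes a copy of $\be_{\la_2}$ starting in column $p+1$.
\end{proof}

\section{Spans of 2-parts characters}\label{sspan}

In this section $p\geq5$. For a 2-parts partition $\la$ of $n$, let $U(\la)\subseteq V_n^{\la_2}$ be the span of the $\chi_\ka$, where $\ka$ runs over the 2-parts partitions with the content of $\la$ and with $\ka_2\leq\la_2$. We will show that $U(\la)$ contains the classes of all composition factors of $S(\la)$. For most contents this follows by restriction from the next lemma.

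\begin{lemma}\label{step}
Let $p\nmid n$, and let $\la$ be a 2-parts partition of $n$ of type $(x,y)\neq(1,0),(1,1)$. Let $z$ be the least non-zero number among $x,y$ and put $i:=\res(z)$. Suppose that $r$ rows of $\la$ end in an $i$-node, and let $\la'$ be obtained by deleting these $r$ nodes. Then
\[e_i^r\chi_\la=r!\,\chi_{\la'},\qquad e_i^rU(\la)=U(\la'),\]
and $e_i^r$ is injective on the span of the $\ph_\nu$ with the content of $\la$.
\end{lemma}

\begin{proof}
If $z=1$ then $y=1$ and $2\leq x\leq p-2$, so $r=1$ and $2\omega_1-1=1$. If $z>1$ then $i\neq0$, and no row is followed by a position of residue $i$. Indeed this would require a part congruent to $z-1$ or to $-z$, against the choice of $z$ or against $p\nmid n$. So $\la$ has $r$ removable and no addable $i$-nodes. In both cases $\la'$ is strict, $e_i^r\chi_\la=r!\,\chi_{\la'}$, and the number \eqref{wt} equals $r$. Hence $\eps_i(\nu)\geq r$ for all $\nu$ with the content of $\la$, and injectivity follows from Lemma \ref{ker}(i).

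Next, $p\nmid n-r$. For if $n\equiv1$ then $r=2$, while $n\equiv2$ and $r=2$ would give $x=y=1$. So the contents of $\la$ and $\la'$ each correspond to a single type. The map $\ka\mapsto\ka'$ is a bijection between the 2-parts partitions with these two contents, whose inverse puts the deleted nodes back. It lowers the second part by $0$ or $1$, so being injective it preserves the order of the second parts. Thus $e_i^rU(\la)=U(\la')$.
\end{proof}

For type $(1,0)$ we will use $e_0$, and the following lemma controls its kernel.

\begin{lemma}\label{basic}
Let $\la$ be a 2-parts partition of $n$ of type $(3,0)$. If $D(\nu)$ is a composition factor of $S(\la)$ and $\eps_0(\nu)=0$, then $\nu=\be_n$.
\end{lemma}

\begin{proof}
We have $e_2\chi_\la=\chi_{\la'}$ with $\la'$ of type $(2,0)$. Each of $\la,\la'$ has exactly one removable node of non-zero residue. By Lemma \ref{ker}(i), the label of a composition factor of $S(\la)$ or $S(\la')$ therefore has at most one normal node of non-zero residue. So by Lemma \ref{last} the last node of $\nu$ is its only normal node, and its residue is $2$. Deleting it gives $\nu'$ with $D(\nu')$ a composition factor of $S(\la')$, by Lemma \ref{ker}(iii). The last part $s$ of $\nu$ is $3$ or $p-2$. In particular the last nodes of $\nu$ and of $\nu'$ are both normal of non-zero residue.

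Suppose that some other row of $\nu$ has length different from $p$. Take the lowest such row, with length $w$ and final node $A$. Since $\nu$ is restricted, $s<w<2p$. If $w=p+1$, the $0$-signature of $\nu$ begins with $+--$, contradicting $\eps_0(\nu)=0$. So $\res(w)\neq0$. Below $A$, the only possible addable node of non-zero residue is the one following the last row. Its residue is different from $2$ in $\nu$ and equal to $2$ in $\nu'$.

If $\res(w)=2$, then $w\neq s+1$, so $A$ is removable and hence normal in $\nu$. If $\res(w)\neq2$, then $A$ is normal in $\nu'$. Either way we have a second normal node of non-zero residue, which is impossible. Hence $\nu=(p^*,s)=\be_n$.
\end{proof}

\begin{prop}\label{span}
Let $p\geq5$ and let $\la$ be a 2-parts partition of $n$. If $D(\nu)$ is a composition factor of $S(\la)$, then $\ph_\nu\in U(\la)\subseteq V_n^{\la_2}$.
\end{prop}

\begin{proof}
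We use induction on the number of $0$-nodes of $\la$ and, when this number is fixed, on $n$. Since $e$ and $e_i^r$ come from exact functors, every factor occurring in the image of $\ph_\nu$ under one of these maps also occurs in the image of $\chi_\la$.

{\bf Case 1:} $p\mid n$. Here $U(\la)=V_n^{\la_2}$. By induction and \eqref{res}, $e\ph_\nu\in V_{n-1}^{\la_2}=eU(\la)$. Lemma \ref{ker}(ii) gives $\ph_\nu\in U(\la)$.

{\bf Case 2:} $p\nmid n$ and the type is not $(1,0)$ or $(1,1)$. In the notation of Lemma \ref{step}, induction gives $e_i^r\ph_\nu\in U(\la')=e_i^rU(\la)$, and $e_i^r$ is injective. So $\ph_\nu\in U(\la)$. For type $(2,1)$ we have $i=0$, so there the argument only uses partitions with fewer $0$-nodes.

{\bf Case 3:} type $(1,1)$. The partition $\ka:=(\la_1+1,\la_2)$ has type $(2,1)$ and as many $0$-nodes as $\la$. By the last sentence of Case 2, the proposition holds for $\ka$. Now $e_1\chi_\ka=\chi_\la$ and $e_1^2\chi_\ka=0$. By Lemma \ref{ker}(iii), $\ph_\nu=e_1\ph_\rho$ for some composition factor $D(\rho)$ of $S(\ka)$. Hence $\ph_\nu\in e_1U(\ka)\subseteq U(\la)$.

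{\bf Case 4:} type $(1,0)$. Add $2$ to the part congruent to $1$. This gives a partition $\ka$ of type $(3,0)$ with as many $0$-nodes as $\la$. Applying each of Lemmas \ref{ker}(iii) and \ref{step} twice, we get $\ph_\nu=e_1e_2\ph_\rho$ for some composition factor $D(\rho)$ of $S(\ka)$, and $U(\la)=e_1e_2U(\ka)$. So it suffices to show that $\ph_\rho\in U(\ka)$.

First we find $\xi\in U(\ka)$ with $e_0\xi=e_0\ph_\rho$. If $\ka_2=0$ then $e_0\chi_\ka=0$ and we take $\xi=0$. Otherwise $e_0\chi_\ka=\chi_{\ka'}$, where $\ka'$ has type $(p-1,3)$ and one $0$-node fewer. By induction $e_0\ph_\rho\in U(\ka')$. Moreover $U(\ka')\subseteq e_0U(\ka)$, as one sees by adding $1$ to the part congruent to $-1$ in each partition used to span $U(\ka')$. So $\xi$ exists.

Both $\ph_\rho-\xi$ and $\chi_{(n+2)}$ are killed by $e_0$, and they only involve composition factors of modules indexed by partitions of type $(3,0)$. By Lemmas \ref{ker}(i) and \ref{basic}, both are multiples of $\ph_{\be_{n+2}}$. Since $0\neq\chi_{(n+2)}\in U(\ka)$, it follows that $\ph_\rho\in U(\ka)$.
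\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s1}

The group algebra of $\widetilde{\sf S}_{p-1}$ is semisimple, so $\chi_\la=\ph_\la$ for 2-parts partitions $\la$ of $p-1$ by Lemma \ref{reg}. Lemma \ref{last} then gives $e\ph_{(p-k,k)}=\chi_{(p-k,k-1)}$ for $1\leq k\leq\ell$. By \eqref{res} and Lemma \ref{ker}(ii),
\[\chi_{(p-j,j)}=\ph_{(p-j-1,j+1)}+\ph_{(p-j,j)},\]
where the first term is omitted for $j=\ell$ and the second for $j=0$. All the normalizing scalars here equal $2^{-\ell}$, and the theorem follows.

\section{Proof of Theorem \ref{T2}}\label{s2}

Let $D(\nu)$ be a composition factor of $S(\la)$, and let $j$ be the number of nodes of $\nu$ to the right of column $3$. Since $\nu\unlhd\la^R$, Lemma \ref{reg} gives $\nu_1\leq6$ and $j\leq\la_2$. As $\nu$ is restricted and $3$-strict, its first three columns form $\be_{n-j}$ and the others form $\be_j$.

If $j>0$, then $\be_{n-j}$ has at least $h(\be_j)=\lfloor j/3\rfloor+1$ parts equal to $3$, so $n-j\geq3\lfloor j/3\rfloor+4$. Hence $(n-j,j)$ is wide unless $j\equiv2$ and equality holds. In that case $\nu$ would end with the parts $5,1$, which is impossible. So $j\leq m-1$ and $D(\nu)=D_j$. The multiplicity is given by Lemma \ref{reg} and \eqref{norm}.

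\section{Proof of Theorem \ref{T3}}\label{s3}

Let $p\geq5$. Regularization supplies a composition factor for each wide partition, and we first do the same for the remaining ones when $p\nmid n$. Call a 2-parts partition $\la$ of $n$ \emph{narrow} if $p\nmid n$, $\la_2>0$ and $\la_1-\la_2<p$. Its type $(x,y)$ then has $x>y$, and we put $\mu(\la):=(p^*,\tau(x,y))\in\RP_p(n)$.

\begin{lemma}\label{narrow}
If $\la$ is narrow then $d_{\la,\mu(\la)}=2^{-q(\la)}$.
\end{lemma}

\begin{proof}
In each line of Table II, let $\la'$ be obtained by deleting $r$ nodes of residue $i$ from $\la$. In line 2 one node is taken from each row, and in the other lines all are taken from the same row.

{\footnotesize
\[\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
&\text{type }(x,y)\text{ of }\la&i&r&\text{type of }\la'&\mu(\la)&i\text{-signature}&\mu(\la')\\
\hline\hline
1&y\geq2,\ x+y\neq p+1&\res(y)&1&(x,y-1)&(p^*,x,y)&{-}&(p^*,x,y-1)\\
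\hline
2&y\geq2,\ x+y=p+1&\res(y)&2&(x-1,y-1)&(p^*,x,y)&{-}{-}&(p^*,x-1,y-1)\\
\hline
3&y=1,\ n>p&0&2&(p-1,x)&(p^*,p,x,1)&{-}{-}{+}&(p^*,p-1,x)\\
\hline
4&y=0,\ 2\leq x\leq p-2&0&1&(p-1,x)&(p^*,p-1,x,1)&{-}{+}{+}&(p^*,p-1,x)\\
\hline
5&(p-1,0)&1&1&(p-2,0)&(p^*,p-1,p-2,2)&{-}&(p^*,p-1,p-2,1)\\
\hline
6&(2,0)&1&1&(1,0)&(p^*,p-1,2,1)&{-}&(p^*,p-2,2,1)\\
\hline
\end{array}\]}
\centerline{\sc Table II}
\smallskip

\noindent
In line 3 we have $2\leq x\leq p-2$ because $p\nmid n$, and the part congruent to $1$ exceeds $p$ because $n>p$. In all lines no row becomes empty, the two remainders stay distinct during the deletion, and $p\nmid n-r$. So $\la'$ is narrow. By Lemma \ref{branch}(i), $e_i^{r+1}\chi_\la=0$ and $e_i^r\chi_\la=t\chi_{\la'}$, with $t=2$ in line 2 and $t=1$ otherwise. The $i$-signatures of $\mu(\la)$ listed in the table show that $\eps_i(\mu(\la))=r$ and $\te_i^r\mu(\la)=\mu(\la')$.

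In line 3 we have $t/r!=1/2$ and $q(\la)=q(\la')+1$. In the other lines $t/r!=1$ and $q(\la)=q(\la')$. By Lemma \ref{ker}(iii), the statement therefore holds for $\la$ if and only if it holds for $\la'$.

If $y=1$ and $n<p$, then $\mu(\la)=\la=\la^R$ and Lemma \ref{reg} applies. Lines 1--3 and induction on $n$ now settle all types with $y>0$. Lines 4 and 5 then settle $y=0$ with $x\geq2$. Finally every narrow partition of type $(1,0)$ occurs as $\la'$ in line 6.
\end{proof}

Now let $n>p$ and write $D_j=D(\pi_j)$. The partitions $\pi_0,\ldots,\pi_m$ are distinct. Indeed for $j\leq m-\ell$ exactly $j$ nodes of $\pi_j$ lie to the right of column $p$, while the $\mu_k$ have no such nodes and differ from each other and from $\pi_0=\be_n$. We will show that
\begin{equation}\label{goal}
\ph_{\pi_j}\in V_n^j\qquad\text{for }0\leq j\leq m.
\end{equation}
Since $\dim V_n^j\leq j+1$, it follows that $\ph_{\pi_0},\ldots,\ph_{\pi_j}$ is a basis of $V_n^j$. So for $j\leq m$ all composition factors of $S((n-j,j))$ are among $D_0,\ldots,D_j$.

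For $j\leq m-\ell$ the partition $(n-j,j)$ is wide. By Lemma \ref{reg} and \eqref{norm}, $D_j$ occurs in $S((n-j,j))$ with the stated multiplicity, and \eqref{goal} follows from Proposition \ref{span}. It remains to consider $\la=(n-j,j)$ with $j>m-\ell$.

{\bf Case 1:} $c\neq0$. Then $j\leq m$ and $\la$ is narrow. Write $n=bp+c$ and $\pi_j=\mu_k$. If $n+c$ is even, then $b$ is even and $j=m+1-k\equiv\lceil c/2\rceil-k$. If $n+c$ is odd, then $b$ is odd and $j=m-\ell+k\equiv\lfloor c/2\rfloor+k$. In both cases the parts of $\la$ are congruent to $\lfloor c/2\rfloor+k$ and $\lceil c/2\rceil-k$ in some order, so $\pi_j=\mu(\la)$. Lemma \ref{narrow} and \eqref{norm} give the multiplicity, and Proposition \ref{span} gives \eqref{goal}. The theorem is thus proved when $p\nmid n$.

{\bf Case 2:} $c=0$. Then $n\geq2p$, and the theorem holds for $n-1$, with the same value of $m$. Let $\pi'_0,\ldots,\pi'_m$ be the labels for $n-1$, and assume first that $j\leq m$. Deleting the last node of $\mu_k$ gives the partition $\mu_{\ell+1-k}$ for $n-1$. The parity of $n+c$ changes on passing to $n-1$, so deleting the last node of $\pi_j$ gives $\pi'_j$. By Lemma \ref{last} and \eqref{res},
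\[e\ph_{\pi_j}=\ph_{\pi'_j}\in V_{n-1}^j=eV_n^j.\]
Now \eqref{goal} follows from Lemma \ref{ker}(ii).

Consequently $\chi_\la-d_{\la,\pi_j}\ph_{\pi_j}\in V_n^{j-1}$. Applying $e$ and putting $\la':=(n-1-j,j)$, we get $\chi_{\la'}-d_{\la,\pi_j}\ph_{\pi'_j}\in V_{n-1}^{j-1}$. Therefore
\[d_{\la,\pi_j}=d_{\la',\pi'_j}=2^{-q(\la')}.\]
We have $q(\la')=q(\la)$ unless $n-j\equiv1$, in which case $q(\la')=q(\la)-1$. Since $p\mid n$ and $0<n-2j\leq p$, this exception occurs exactly when $n-2j=2$. It is thus the case where $2p\mid n$ and $\la=(n/2+1,n/2-1)$, and there $a(\la)=0$. So \eqref{norm} gives the stated multiplicities.

The only partition left is the one with $j=m+1$, which exists when $n$ is odd. For it, $eV_n^{m+1}=V_{n-1}^{m+1}=V_{n-1}^m=eV_n^m$. Hence $\chi_\la\in V_n^m$ by Lemma \ref{ker}(ii), and the composition factors of $S(\la)$ are among $D_0,\ldots,D_m$. This completes the proof.

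\end{document}
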